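# Exactly envy-free lotteries over FEFx allocations, and FEF in strongly polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barman, Khan, Shyam and Sreenivas proved two main results for generalized assignment constraints: indivisible goods admit an FEFx allocation, and an FEF allocation of divisible goods can be found in polynomial time. We strengthen both.

For indivisible goods, there is always a lottery over FEFx allocations that is exactly envy-free in expectation and whose expected utilities attain 0.41 of the optimal Nash welfare. We give a pseudo-polynomial algorithm and an FPTAS. The fairness guarantee extends to all monotone valuations, raising the known ex-ante factor for EFX with charity from 1/2 to 1.

For divisible goods, we compute an FEF allocation in strongly polynomial time, even when each budget is replaced by a polymatroid constraint.

## 1. Introduction

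### 1.1 Model

There are $n$ agents and a set $M$ of $m$ goods. Agent $a$ has additive values $v_a(g)\in\mathbb Z_{\ge0}$, rational sizes $s_a(g)\ge0$ and a rational budget $B_a\ge0$. A bundle is *feasible* for $a$ if its size is at most $B_a$. Unallocated goods form the *charity*. We write $\mathrm{GM}$ for the geometric mean over the agents; the geometric mean of utilities is the *Nash welfare*.

**Indivisible goods.** An allocation $X$ consists of disjoint bundles $X_1,\dots,X_n$ and has charity $C=M\setminus\bigcup_aX_a$. It is feasible if each $X_a$ is feasible for $a$. Put
$$f_a(T)=\max\{v_a(S):S\subseteq T,\ S\text{ feasible for }a\}.$$
In the following definitions, $a$ ranges over the agents and $Z$ over $X_1,\dots,X_n,C$.

- A feasible allocation is **$\alpha$-FEFx** if $v_a(X_a)\ge\alpha f_a(Z-g)$ for all $g\in Z$.
- It is **FEF1** if $v_a(X_a)\ge v_a(S)-\max_{g\in S}v_a(g)$ for all nonempty $S\subseteq Z$ feasible for $a$.
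- A lottery over feasible allocations is **ex-ante $\alpha$-FEF** if $\mathbb E\,v_a(X_a)\ge\alpha\,\mathbb E f_a(Z)$. The envious agent may thus choose her feasible subset after seeing the outcome.

We omit $\alpha$ when it equals 1.

**Divisible goods.** Bundles are vectors $x_a\in[0,1]^m$, and the charity is $c=\mathbf 1-\sum_ax_a\ge0$. A feasible allocation is **FEF** if $v_a\cdot x_a\ge v_a\cdot y$ whenever $y$ is feasible for $a$ and either $y\le c$ or $y\le x_b$ for some $b$.

### 1.2 Best previous results

*Indivisible goods under constraints.* Barman, Khan, Shyam and Sreenivas [1] proved that FEFx allocations exist. They gave a pseudo-polynomial algorithm and an FPTAS, and showed that exact computation is NP-hard. Building on Hu, Mei and Zhang [2], Lim and Teh [3] compute an allocation that is FEF1 and $(1-\varepsilon)$-FEFx in time polynomial in $n,m,1/\varepsilon$. They also show that an FEFx allocation can retain half the optimal Nash welfare, following the unconstrained results [4, 5]. These allocations are deterministic, so some envy is unavoidable.

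*Lotteries.* For monotone valuations, Kavitha, Panchapakesan, Vaish, Viswanathan and Yadav [6] obtain ex-ante **1/2**-envy-freeness with ex-post EFX and an unenvied charity. They ask whether the charity can also be limited to fewer than $n$ goods. They achieve this only for subadditive valuations, with ex-ante 1/2-proportionality.

*Divisible goods.* The FEF algorithm of [1] solves a sequence of linear programs, which gives a weakly polynomial bound. That paper proposes polyhedral constraints as an open direction. Barman, Caragiannis and Shyam [7] prove existence for general closed constraints, without an exact algorithm. They also show that FEF and Pareto optimality are compatible under generalized assignment constraints, although finding such an allocation is PPAD-hard.

### 1.3 New results

**Theorem 1 (indivisible goods).** Let $Y$ be any feasible allocation, for example one of maximum Nash welfare.

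**(a)** There is a lottery over at most $n^2+1$ feasible allocations such that:

- every outcome is FEFx and satisfies $v_a(X_a)\ge f_a(C)$ for all $a$;
- the lottery is ex-ante FEF;
- $\mathrm{GM}(\mathbb E\,v_a(X_a))\ge0.41\,\mathrm{GM}(v_a(Y_a))$.

Given $Y$, it can be computed in pseudo-polynomial time. Existence holds for arbitrary downward-closed constraints.

**(b)** Given $Y$ and a rational $\varepsilon\in(0,1)$, one can compute, in time polynomial in the input length and $1/\varepsilon$, a lottery such that:

- every outcome is exactly FEF1 and $(1-\varepsilon)$-FEFx;
- the lottery is ex-ante $(1-\varepsilon)$-FEF;
- $\mathrm{GM}(\mathbb E\,v_a(X_a))\ge0.41(1-\varepsilon)\,\mathrm{GM}(v_a(Y_a))$.

The constant in (a) cannot exceed 1/2, and neither fairness approximation in (b) can be removed unless P = NP (Section 4).

Theorem 1 follows from a result for arbitrary monotone functions $f_a$. Call a rational $\beta_a\ge0$ a *floor* of $Y_a$ if $\sum_i f_a(Z_i)\ge\beta_a$ for every partition $(Z_i)$ of $Y_a$. Zero is always a floor. If $f_a$ is subadditive, then $f_a(Y_a)$ is a floor.

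**Theorem 2 (monotone valuations).** Let $f_1,\dots,f_n:2^M\to\mathbb Z_{\ge0}$ be monotone with $f_a(\emptyset)=0$. Let $Y$ be an allocation with floors $\beta_a$. Choose one of two conditions:

- **(I)** no redundant goods: $f_a(X_a-g)<f_a(X_a)$ for all $a$ and $g\in X_a$;
- **(II)** bounded charity: $|C|<n$.

There is a lottery over at most $n^2+1$ allocations such that, for all $a,b$:

1. Every outcome satisfies the chosen condition, $f_a(X_a)\ge f_a(C)$, and $f_a(X_a)\ge f_a(X_b-g)$ for all $g\in X_b$.
2. $\mathbb E f_a(X_a)\ge\mathbb E f_a(X_b)$.
3. $\mathrm{GM}(\mathbb E f_a(X_a))\ge0.41\,\mathrm{GM}(\beta_a)$.

If each $f_a$ takes at most $D$ distinct values, the lottery can be computed from value oracles in time polynomial in $n$, $m$, $D$ and the encoding lengths of the numbers.

With condition (II), this answers the question of [6] and replaces their factor 1/2 by 1.

For divisible goods, a *polymatroidal assignment constraint* has the form
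$$\sum_{g\in S}s_a(g)\,x_{a,g}\le r_a(S)\qquad\text{for all }S\subseteq M.$$
Here $r_a$ is a rational monotone submodular function with $r_a(\emptyset)=0$, given by a value oracle. Taking $r_a(S)=B_a$ for all $S\ne\emptyset$ gives generalized assignment constraints. Agent-specific matroid polytopes and nested budgets on categories of goods are also special cases.

**Theorem 3 (divisible goods).** Under polymatroidal assignment constraints, an FEF allocation can be computed in strongly polynomial time.

### 1.4 Approach and credit

The algorithms of [1, 8] hand out minimal envied subsets of the charity. We attach prices to bundles and measure envy against an agent's value *minus the price of her bundle*. This yields an allocation that is both EFX and envy-freeable in the sense of Halpern and Shah [9], whose longest-path prices we use. Working first inside the bundles of $Y$ follows Barman and Suzuki [5].

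The passage from envy-freeable allocations to envy-free lotteries, for scale-invariant ex-post properties, appears in recent work of Panchapakesan and Vaish [10]. We claim no novelty for it. Only part of [10] was available to us; we know of no result there on charity or Nash welfare. Our contributions to this argument are the priced allocation of Lemma 4 and a choice of weights that also controls Nash welfare. The duality and ellipsoid arguments follow those for correlated equilibria [11, 12, 13].

Theorem 3 views the density domination of [1] as rationing by common caps, in the spirit of Drèze [14]. It uses monotone minimizers [15] and a matrix argument related to Chandrasekaran's method [16].

## 2. Priced allocations

In Sections 2 and 3, "polynomial time" has the meaning given in Theorem 2.

**Lemma 4.** Let $F_1,\dots,F_n$ be monotone rational valuations with $F_a(\emptyset)=0$, each taking at most $D$ values. Let $\gamma_a$ be a floor of $Y_a$ for $F_a$. In polynomial time one can find an allocation $X$ satisfying the chosen condition (I) or (II), numbers $p_a,\pi_a,W_a\ge0$, and integers $k_a\ge0$ such that, for all $a,b$ and $g\in X_b$,
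$$F_a(X_a)=\pi_a+p_a,\qquad F_a(X_b)\le\pi_a+p_b,\tag{1}$$
$$F_a(X_b-g)\le\pi_a,\qquad F_a(C)\le\pi_a,\tag{2}$$
$$\gamma_a\le(k_a+1)\pi_a+W_a,\qquad\sum_ak_a\le n,\qquad\sum_aW_a\le\sum_ap_a.\tag{3}$$
Moreover, $W_a=0$ whenever $k_a=0$.

**Proof.** Given a vector $\pi\ge0$, call a set $T$ *tempting* if $F_a(T)>\pi_a$ for some $a$. The empty set is not tempting, and supersets of tempting sets are tempting. A minimal tempting subset of a tempting set can therefore be found by deleting goods one at a time.

A bundle $Z$ with price $p\ge0$ is *safe* if no proper subset of $Z$ is tempting and $F_a(Z)\le\pi_a+p$ for all $a$. Agent $a$ is *tight* for it if $F_a(Z)=\pi_a+p$.

A *state* consists of $\pi\ge0$ and an allocation of safe priced bundles in which every agent is tight for her own bundle. We start with empty bundles and $p=\pi=0$.

A minimal tempting set $T$ is safe at the positive price $\max_a(F_a(T)-\pi_a)$. Choose an agent attaining this maximum and call her the *top bidder*. She is tight for $T$. New bundles are always priced in this way.

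We use four operations. Each maps states to states and never decreases $\pi$.

**Repricing.** Give the arc $a\to b$ weight $w_{ab}=F_a(X_b)-F_a(X_a)$. In a state, $w_{ab}\le p_b-p_a$, so there is no positive cycle. Let $p'_b$ be the maximum weight of a walk ending at $b$, allowing the trivial walk. Then
$$0\le p'_b\le p_b,\qquad p'_b\ge p'_a+w_{ab}.$$
Replace $p$ by $p'$ and $\pi_a$ by $F_a(X_a)-p'_a$. The displayed inequalities show that $\pi$ does not decrease and that the result is a state.

A longest-path forest, computed by Bellman–Ford, gives each agent $b$ with $p_b>0$ a *parent* who is tight for $X_b$. Following parents always leads to an agent whose bundle has price zero.

**Cleaning.** Under (I), repeatedly move a good from a bundle to the charity if this does not lower its holder's value. If $g$ is removed from $X_a$, then $\pi_a+p_a=F_a(X_a-g)\le\pi_a$, so $p_a=0$.

Under (II), repeatedly move a good $g\in C$ to a bundle $X_a$ if $X_a+g$ is not tempting. In that case $\pi_a+p_a\le F_a(X_a+g)\le\pi_a$, so again $p_a=0$.

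In both cases the modified bundle is safe and its holder is tight. Neither $\pi$ nor any bundle of positive price changes, so the parents remain valid.

**Insertion of a minimal tempting set $T\subseteq C$.** Let $b_0$ be its top bidder. Follow parents $b_0,b_1,\dots,b_r$ up to the first agent $b_r$ whose bundle has price zero. Give $T$ to $b_0$. For $i<r$, give the old bundle of $b_i$, with its price, to $b_{i+1}$. Return the old bundle of $b_r$ to the charity. Every recipient is tight for her new bundle.

**Rotation.** This is used only under (II), after cleaning, when $|C|\ge n$. For each agent $j$ with $p_j=0$, choose a different good $g_j\in C$. Since cleaning has finished, $X_j+g_j$ is tempting. Choose a minimal tempting $T_j\subseteq X_j+g_j$ and make its top bidder the parent of $j$. For each $j$ with $p_j>0$, let $T_j=X_j$, with the same price.

Every agent now has a parent, so the parent map has a cycle, possibly a loop. This cycle contains an agent of price zero. For each $j$ on the cycle, give $T_j$ to the parent of $j$. Agents off the cycle keep their bundles, and all remaining goods go to the charity. The bundles are disjoint and safe, and their holders are tight.

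**The algorithm.**

- *Phase 1.* Reprice. If some $C\cap Y_a$ is tempting, insert a minimal tempting subset of it and repeat. Otherwise go to Phase 2.
- *Phase 2.* Reprice and clean. If $C$ is tempting, insert a minimal tempting subset of it and repeat. Otherwise, if (II) was chosen and $|C|\ge n$, rotate and repeat. Otherwise stop.

On termination, (1), (2) and the chosen condition hold. The rest of the proof uses the following observation.

> $(*)$ A bundle of positive price may change hands, but is never altered or discarded. Once a bundle $Z$ has had price zero, $F_a(Z)\le\pi_a$ holds for every $a$ from then on.

The first sentence is immediate from the operations. The second follows from safety and the monotonicity of $\pi$.

**Running time.** Let
$$\Phi=\sum_a\big|\{F_a(S):S\subseteq M,\ F_a(S)\le\pi_a\}\big|.$$
This integer never decreases and is at most $nD$.

Call insertions and rotations *moves*. Each move creates a nonempty bundle of positive price, disjoint from all existing bundles of positive price. Take $n+1$ consecutive moves and one new bundle from each. Only $n$ bundles can coexist, so by $(*)$ one of these bundles, say $T$, has had price zero by the end of the last move. Its top bidder $a$ had $\pi_a<F_a(T)$ when $T$ was created, and now has $\pi_a\ge F_a(T)$. Thus $\Phi$ has increased.

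Hence there are $O(n^2D)$ moves. After each repricing, every $p_a$ and $\pi_a$ is a signed sum of $O(n)$ function values, so encoding lengths stay polynomial.

**Proof of (3).** At the end of Phase 1, each nonempty bundle lies inside a single $Y_a$. Let $k_a$ count those inside $Y_a$, so that $\sum_ak_a\le n$. These $k_a$ bundles and the set $R_a=C\cap Y_a$ at that time partition $Y_a$. We have $F_a(R_a)\le\pi_a$, both then and at termination.

Let $W_a$ be the total final price of those among the $k_a$ bundles whose price stays positive until termination. By safety, each such bundle is worth to $a$ at most the final $\pi_a$ plus its final price. By $(*)$, each of the others is worth at most the final $\pi_a$. Summing over the partition gives $\gamma_a\le(k_a+1)\pi_a+W_a$.

No final bundle is counted for two agents, so $\sum_aW_a\le\sum_ap_a$. Finally, $k_a=0$ implies $W_a=0$. ∎

## 3. Proof of Theorem 2

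A *candidate* is a pair $(X,\kappa)$ in which:

- $X$ satisfies item 1 of Theorem 2;
- each $\kappa_a$ is a multiple of $1/100$ in $[1,n(n+1)]$, and $\mathrm{GM}(\kappa_a)\le1/0.41$.

There are finitely many candidates. The *deficit matrix* $d$ of a candidate is defined by
$$d_{ab}=f_a(X_b)-f_a(X_a)\quad(a\ne b),\qquad d_{aa}=\frac{\beta_a}{\kappa_a}-f_a(X_a).$$

**Lemma 5.** For every rational $n\times n$ matrix $y\ge0$, one can find in polynomial time a candidate with $\langle y,d\rangle:=\sum_{a,b}y_{ab}d_{ab}\le0$.

**Proof.** Suppose first that all entries of $y$ are positive. Solve the linear system
$$q_a\sum_by_{ab}-\sum_{b\ne a}q_by_{ba}=1\qquad(a=1,\dots,n).\tag{4}$$
It has a unique solution, and this solution is positive. Indeed, with $u_a=q_a\sum_by_{ab}$, the system reads $u=\mathbf 1+uQ$, where $Q_{aa}=0$ and $Q_{ba}=y_{ba}/\sum_jy_{bj}$ for $b\ne a$. The matrix $Q$ is nonnegative with row sums below 1, so $u=\sum_{i\ge0}\mathbf 1Q^i>0$.

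Put $\zeta_a=q_ay_{aa}$. Summing (4) gives $\sum_a\zeta_a=n$.

Apply Lemma 4 to $F_a=f_a/q_a$ and $\gamma_a=\beta_a/q_a$. Since $F_a(X_a)\ge\pi_a$, (2) shows that $X$ satisfies item 1.

Let $\lambda_a$ be $\max(1,\zeta_a/2)$ rounded up to a multiple of $1/100$, and put $\kappa_a=(k_a+1)\lambda_a$. Then $1\le\kappa_a\le n(n+1)$. Since $\max(1,z)\le e^{z/e}$ for $z\ge0$, we have $\lambda_a\le1.01\,e^{\zeta_a/(2e)}$. By AM–GM, $\mathrm{GM}(k_a+1)\le2$. Therefore
$$\mathrm{GM}(\kappa_a)\le2.02\,e^{1/(2e)}<2.43<1/0.41,$$
and $(X,\kappa)$ is a candidate.

By (1) and (4), the off-diagonal terms satisfy
$$\sum_{a\ne b}y_{ab}d_{ab}\le\sum_{a\ne b}q_ay_{ab}(p_b-p_a)=\sum_a(\zeta_a-1)p_a.\tag{5}$$

For the diagonal terms, note that $\kappa_a\ge k_a+1$. If $W_a>0$, then $k_a\ge1$, so also $\kappa_a\ge2\lambda_a\ge\zeta_a$. Thus (3) gives
$$y_{aa}\beta_a=\zeta_a\gamma_a\le(k_a+1)\zeta_a\pi_a+\zeta_aW_a\le\kappa_a(\zeta_a\pi_a+W_a).$$
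Since $y_{aa}f_a(X_a)=\zeta_a(\pi_a+p_a)$, it follows that $y_{aa}d_{aa}\le W_a-\zeta_ap_a$. Adding these inequalities to (5) yields
$$\langle y,d\rangle\le\sum_aW_a-\sum_ap_a\le0.$$

Now let $y\ge0$ be arbitrary, scaled to be integral. Let $\Lambda$ be $(100n(n+1))!$ times the product of the denominators of the $\beta_a$. It has polynomial encoding length, and $\Lambda d$ is integral for every candidate. Also
$$|d_{ab}|\le U:=1+\max_a(f_a(M)+\beta_a).$$
Add $1/(2\Lambda n^2U)$ to every entry of $y$ and apply the positive case. For the original $y$, the resulting candidate has $\langle y,d\rangle\le1/(2\Lambda)$. This quantity is a multiple of $1/\Lambda$, so it is at most zero. ∎

Consider the polyhedron
$$\mathcal Q=\{y\ge0:\langle y,d\rangle\ge1\text{ for every candidate}\}.$$
Every rational point violates either a nonnegativity constraint or an inequality found by Lemma 5. So $\mathcal Q$ is empty, and we have a polynomial-time separation oracle for it.

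The ellipsoid method decides emptiness of a polyhedron in oracle-polynomial time, given a separation oracle and a bound on the encoding length of its defining inequalities [17, Theorem 6.4.1]. Run it on $\mathcal Q$, and let $d^1,\dots,d^N$ be the polynomially many deficit matrices returned. The same run is valid for the subsystem
$$y\ge0,\qquad\langle y,d^i\rangle\ge1\quad(i\le N),$$
so this subsystem is also infeasible. By Farkas' lemma, the system
$$\theta\ge0,\qquad\sum_i\theta_i=1,\qquad\sum_i\theta_id^i\le0$$
is feasible. Compute a basic solution. It has at most $n^2+1$ nonzero entries, and it defines our lottery.

Item 1 holds for every candidate. The off-diagonal inequalities are item 2. The diagonal inequalities and Jensen's inequality give
$$\mathbb E f_a(X_a)\ge\beta_a\,\mathbb E[1/\kappa_a]\ge\beta_a\exp(-\mathbb E\ln\kappa_a).$$
Every candidate has $\sum_a\ln\kappa_a\le n\ln(1/0.41)$, so multiplying over $a$ proves item 3. ∎

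## 4. Proof of Theorem 1

**Part (a).** For downward-closed constraints, the functions $f_a$ of Section 1.1 are monotone and subadditive, and they agree with $v_a$ on feasible sets. Apply Theorem 2 with condition (I) and $\beta_a=v_a(Y_a)$.

Condition (I) forces feasibility. Indeed, let a feasible $S\subseteq X_a$ attain $f_a(X_a)$. Any good in $X_a\setminus S$ would be redundant, so $S=X_a$. The three guarantees now follow from Theorem 2.

Each $f_a$ takes at most $v_a(M)+1$ values. Under generalized assignment constraints it is evaluated by the standard pseudo-polynomial knapsack dynamic program. This gives the running time.

**Part (b).** Fix an agent and omit her index. Let $K=\lceil m/\varepsilon\rceil$. For nonempty $S$, let $\mathrm{lo}(S)$ and $\mathrm{hi}(S)$ be the least and greatest values of a good in $S$. Put $\Delta=(\mathrm{hi}(S)-\mathrm{lo}(S))/K$ and
$$h(S)=|S|\,\mathrm{lo}(S)+\Delta\sum_{g\in S}\Big\lfloor\frac{v(g)-\mathrm{lo}(S)}{\Delta}\Big\rfloor.$$
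If $\Delta=0$, the second term is taken to be zero. Set $h(\emptyset)=0$. Each good loses at most $\Delta$ in the rounding, so
$$v(S)-\varepsilon\big(\mathrm{hi}(S)-\mathrm{lo}(S)\big)\le h(S)\le v(S).\tag{6}$$

Define $\hat f(T)=\max\{h(S):S\subseteq T\text{ feasible}\}$. This function is monotone, $K\hat f$ is integral, and (6) gives
$$(1-\varepsilon)f\le\hat f\le f.\tag{7}$$

The value $h(S)$ is determined by $\mathrm{lo}(S)$, $\mathrm{hi}(S)$, $|S|$ and the sum of the rounded terms, which is an integer in $[0,mK]$. So $\hat f$ takes $O(m^4K)$ values.

To evaluate $\hat f(T)$, enumerate the goods attaining $\mathrm{lo}$ and $\mathrm{hi}$. Force them into $S$ and discard all goods with values outside $[\mathrm{lo},\mathrm{hi}]$. A dynamic program then finds the minimum size for each cardinality and each sum of rounded terms. This takes time polynomial in the input length and $K$.

Apply Theorem 2 to the functions $K\hat f_a$, with condition (I) and $\beta_a=K(1-\varepsilon)v_a(Y_a)$. These are floors by (7). As in part (a), every outcome is feasible, so $v_a(X_a)\ge\hat f_a(X_a)$. All the approximate guarantees now follow from (7).

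It remains to prove exact FEF1. Let $Z$ be a bundle or the charity, and let $S\subseteq Z$ be nonempty and feasible for $a$. The case $|S|=1$ is trivial. Otherwise, let $g$ be a least valuable good of $S$ for $a$. By item 1 of Theorem 2 and (6),
$$\begin{aligned}v_a(X_a)&\ge\hat f_a(Z-g)\ge h_a(S-g)\\&\ge v_a(S-g)-\big(\mathrm{hi}(S)-\mathrm{lo}(S)\big)=v_a(S)-\mathrm{hi}(S).\qquad∎\end{aligned}$$

### Limits of Theorem 1

*The constant cannot exceed 1/2.* We use the unconstrained example of [4]. There are $n-1$ common goods, worth 1 to everyone. Each agent also has a private good, worth $1-\delta$ to her and nothing to the others. Some agent receives no common good and so has value below 1. FEFx therefore forces every allocated common good to be held alone, and no agent ever has value above 1. The optimal Nash welfare tends to 2 as $n\to\infty$ and $\delta\to0$.

*The welfare guarantee must be ex ante.* Take two goods and two agents, each with room for one good. Let their values be $(2,1)$ and $(1,0)$. Only one allocation has positive Nash welfare, and agent 1 is envious in it.

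*Neither fairness approximation in (b) can be removed unless P = NP.* Exact FEFx is NP-hard by [1]. For exact ex-ante FEF we adapt that reduction. Take a knapsack instance with positive sizes, capacity $B$ and integer target $k\ge1$. Double its values, add a good of size $B$ and value $2k-1$, and use one agent. An ex-ante FEF lottery has an outcome with $v(X)\ge f(C)$. If this outcome uses the new good, the target is unattainable. Otherwise its bundle attains the target.

## 5. Proof of Theorem 3

We may assume that all sizes are positive. If agent $a$ has a set $O$ of goods of size zero, give them size 1 and replace $r_a(S)$ by $r_a(S\setminus O)+|S\cap O|$. Her feasible bundles in $[0,1]^m$ are unchanged.

We compute *caps* $t\in[0,1]^m$ and a feasible allocation such that
$$c\le t,\quad\text{and each }x_a\text{ is a best feasible bundle for }a\text{ among those at most }t.\tag{8}$$
Every bundle and the charity are then at most $t$, so (8) implies FEF.

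### 5.1 Demand under caps

Fix an agent and omit her index. Number the goods in nonincreasing order of $v(g)/s(g)$, and write $[k]=\{1,\dots,k\}$. For $t\in[0,1]^m$, put
$$\tau_g=s(g)t_g,\qquad\varphi_t(S)=r(S)-\tau(S).$$
Let $\mu_k(t)$ be the minimum of $\varphi_t$ over subsets of $[k]$, for $0\le k\le m$. By submodularity, the minimizers are closed under intersection. Let $S_k(t)$ be the smallest one. Define the agent's demand $x(t)$ by
$$s(k)\,x_k(t)=\tau_k+\mu_k(t)-\mu_{k-1}(t).\tag{9}$$

We use three standard facts [18, Chapters 44–45].

- The set $\{z:0\le z\le\tau,\ z(S)\le r(S)\text{ for all }S\}$ is a polymatroid with rank function $R(H)=\min_{S\subseteq H}(r(S)+\tau(H\setminus S))$.
- The greedy vector $z_k=R([k])-R([k-1])$ lies in this polymatroid and maximizes every linear objective with nonnegative, nonincreasing coefficients.
- Submodular functions can be minimized in strongly polynomial time. The smallest minimizer is found with at most $m+1$ minimizations.

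Since $R([k])=\tau([k])+\mu_k(t)$, the vector $x(t)$ is a best feasible bundle among those at most $t$.

**Lemma 6.** If $j\le k$ and $t'\le t$, then $S_j(t')\subseteq S_k(t)$.

**Proof.** Let $S=S_j(t')$ and $T=S_k(t)$. Submodularity and $\tau'\le\tau$ give
$$\begin{aligned}\varphi_{t'}(S\cap T)-\varphi_{t'}(S)&=r(S\cap T)-r(S)+\tau'(S\setminus T)\\&\le r(T)-r(S\cup T)+\tau(S\setminus T)\\&=\varphi_t(T)-\varphi_t(S\cup T)\le0.\end{aligned}$$
Since $S$ is the smallest minimizer, $S\cap T=S$. ∎

Call the collection of sets $S_{a,k}(t)$, over all agents $a$ and indices $k$, the *type* of $t$. At any caps for which these sets remain minimizers, (9) and Lemma 6 give
$$s(k)\,x_k=r(S_k)-r(S_{k-1})+\tau_k-\tau(S_k\setminus S_{k-1}).$$
Here every cap other than $t_k$ has a nonpositive coefficient. On this region, the total demand $L=\sum_ax_a$ is therefore an affine function of the caps, determined by the type. Its matrix $A$ has nonpositive off-diagonal entries.

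**Lemma 7.** Let $H$ be a square rational matrix with nonpositive off-diagonal entries. In strongly polynomial time one can either compute a nonnegative inverse $H^{-1}$, or find a nonzero $\delta\ge0$ with $H\delta\le0$.

**Proof.** Proceed through the leading principal blocks, starting with the empty block. Suppose the current block $G$ has $G^{-1}\ge0$. Write the next block as
$$\begin{pmatrix}G&u\\w^\top&\eta\end{pmatrix},\qquad u,w\le0,$$
and put $\sigma=\eta-w^\top G^{-1}u$. If $\sigma>0$, its inverse is
$$\begin{pmatrix}G^{-1}+G^{-1}uw^\top G^{-1}/\sigma&-G^{-1}u/\sigma\\-w^\top G^{-1}/\sigma&1/\sigma\end{pmatrix}\ge0,$$
and we continue.

If $\sigma\le0$, take $\delta=(-G^{-1}u,1,0,\dots,0)\ge0$. Then $H\delta$ is zero in the rows of $G$, equals $\sigma$ in the next row, and is nonpositive in all later rows. Each $\sigma$ and each entry of an inverse is, up to sign, a ratio of minors of $H$, so encoding lengths are polynomial. ∎

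### 5.2 The algorithm

Start with $t=\mathbf 1$, and always let $J=\{g:L_g(t)\ge1\}$. We maintain $t_g=1$ for $g\notin J$. While some $L_g(t)>1$, perform these steps.

1. Compute the type and its matrix $A$. Apply Lemma 7 to the principal submatrix $A_{JJ}$.
2. If it returns an inverse, set $\delta_J=A_{JJ}^{-1}(L_J(t)-\mathbf 1)$ and $\bar\alpha=1$. Otherwise, let $\delta_J$ be the returned vector and set $\bar\alpha=\infty$. Put $\delta_g=0$ outside $J$. In both cases $\delta\ge0$ and $\delta\ne0$.
3. Find the largest $\alpha\in[0,\bar\alpha]$ such that $t'=t-\alpha\delta\ge0$ and every set of the current type is still a minimizer at $t'$. Replace $t$ by $t'$.

The conditions in step 3 are linear in $\alpha$. They define a closed bounded interval containing zero.

**Correctness.** For $g\in J$, the first case of step 2 gives
$$L_g(t')=1+(1-\alpha)(L_g(t)-1)\ge1.$$
The second case gives $L_g(t')\ge L_g(t)\ge1$. Hence $J$ never shrinks, and the invariant is preserved.

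On termination, $L(t)\le\mathbf 1$, so the demands form a feasible allocation. Goods in $J$ have $c_g=0$, and all other goods have $t_g=1$. Thus (8) holds.

**Number of iterations.** For $g\in J$ we have $1\le L_g(t')\le nt'_g$. So the constraint $t'\ge0$ never stops a step. There are two remaining cases.

- If $\alpha=\bar\alpha=1$, then $L_g(t')=1$ for every $g$ in the old set $J$. Either the algorithm terminates or $J$ grows.
- Otherwise, some $S=S_{a,k}(t)$ ceases to be a minimizer immediately beyond $\alpha$. Then another minimizer $S'$ at $t'$ satisfies
$$\sum_{g\in S'}s_a(g)\delta_g<\sum_{g\in S}s_a(g)\delta_g.$$
This implies $S\not\subseteq S'$, so $S_{a,k}(t')\subseteq S\cap S'\subsetneq S$.

The caps only decrease, so by Lemma 6 no set $S_{a,k}$ ever grows. There are therefore at most $nm^2+m+1$ iterations.

**Computing the step length.** Start with
$$\alpha=\min\Big(\bar\alpha,\ \min_{g:\delta_g>0}t_g/\delta_g\Big).$$
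While some $S=S_{a,k}(t)$ is not a minimizer at $t-\alpha\delta$, compute $S'=S_{a,k}(t-\alpha\delta)$ and lower $\alpha$ to the value at which $S$ and $S'$ tie. This never passes below the required step length.

After such an update, that set $S'$ never again strictly beats $S$. For fixed $(a,k)$, the sets $S'$ found are thus distinct, and they are nested by Lemma 6. So there are at most $m+1$ of them, and polynomially many submodular minimizations suffice.

**Encoding lengths.** In the first case of step 2, the point $t^*=t-\delta$ depends only on the type and $J$. It is the unique point that equals 1 outside $J$ and at which the affine formula for $L_J$ equals $\mathbf 1$. Put $z=(1,t^*)$. In the second case, $\delta$ depends only on the type and $J$, and we put $z=(0,\delta)$. In both cases the encoding length of $z$ is bounded by a fixed polynomial in that of the input.

Represent $t$ by an integer vector $\tilde t$ proportional to $(1,t)$. Either $t'=t^*$, or $t'$ is the point where the line of motion crosses a hyperplane $\varphi(S)=\varphi(S')$. Let $\ell$ be the homogeneous linear form of that hyperplane. Scale $\ell$ and $z$ to be integral, with polynomial encoding length. Then $t'$ is represented by
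$$\ell(z)\,\tilde t-\ell(\tilde t)\,z.$$
This expression is linear in $\tilde t$. Each iteration therefore adds only a polynomial number of bits, and all numbers remain of polynomial length. The algorithm is strongly polynomial. ∎

Under generalized assignment constraints, each set in the type of an iterate is either empty or the whole prefix $[k]$. The algorithm then has $O(nm)$ iterations and needs neither linear programming nor general submodular minimization.

## 6. What remains open

The best constant in Theorem 1(a) lies between 0.41 and 0.5. We do not settle polynomial-time FEF under arbitrary polyhedral constraints, or the question from [1] of polynomial-time exact FEFx under matroid constraints.
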